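\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{\mathring{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wpl}[1]{\Vert #1\Vert_{wp}}

\title[WP length and fibered fillings: a short proof]{A short proof of the finiteness theorem for Weil--Petersson translation length and fibered fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leininger, Minsky, Souto and Taylor showed that the mapping tori of pseudo-Anosov maps with bounded normalized Weil--Petersson translation length become finite in number once suitable transverse and level curves are drilled out. We give a short proof of this theorem and of the underlying result on long fibered Dehn fillings. The proof uses no branched surfaces, least area surfaces or unknotting theorems for short geodesics.
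\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a pseudo-Anosov mapping class of a surface $S$ of finite type, let $M_\phi$ be its mapping torus, and let $\wpl{\phi}$ be its translation length in the Weil--Petersson (WP) metric on Teichm\"uller space. For $L>0$ put
\[
\Phi_{wp}(L)=\big\{\phi\colon S\to S \text{ pseudo-Anosov} \ :\ \sqrt{|\chi(S)|}\,\wpl{\phi}\le L\big\},
\]
where $S$ ranges over all surfaces. Leininger, Minsky, Souto and Taylor \cite{LMST} showed that finitely many $3$-manifolds account for this whole set. Our purpose is to give a simpler proof of their theorem.

Suppose that $M$ fibers over the circle with fiber $S$. A link in $M$ is \emph{monotonic} with respect to $S$ if, for some foliation of $M$ by $S$-fibers, every component of the link is either \emph{transverse} to the leaves or \emph{level}, meaning contained in a leaf.

\begin{theorem}[{\cite[Theorem 1.4]{LMST}}]\label{th:main}
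For every $L>0$ there is a finite list of $3$-manifolds with the following property. If $\phi\colon S\to S$ belongs to $\Phi_{wp}(L)$, then $M_\phi$ contains a link $\C_\phi$, monotonic with respect to $S$, such that $M_\phi\ssm\C_\phi$ is on the list.
\end{theorem}

The corresponding result for the Teichm\"uller metric, in which only transverse curves are needed, is due to Farb--Leininger--Margalit \cite{FLM}. As in \cite{LMST}, a volume bound reduces Theorem~\ref{th:main} to a statement about the Dehn fillings of one manifold, which we also prove in full.

\begin{theorem}[{\cite[Theorem 1.5]{LMST}}]\label{th:structure}
Let $\cM$ be a compact $3$-manifold whose interior is hyperbolic of finite volume. For every sufficiently long Dehn filling $M$ of $\cM$ and every fiber $S$ of $M$, the link $\C$ of cores of the filling solid tori is monotonic with respect to $S$. In particular, removing the transverse components of $\C$ from $M$ leaves a fibered manifold.
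\end{theorem}

Here \emph{sufficiently long} means that finitely many slopes, depending only on $\cM$, are excluded on each boundary torus. Some tori may be left unfilled.

The proof in \cite{LMST} starts from the finiteness theorem for incompressible branched surfaces of Floyd--Oertel \cite{FO}. It rules out trivial regions by area estimates in Margulis tubes together with the theory of least area surfaces \cite{FHS}. It then proves that the branched surface is transversely orientable, passes to a fiber of fixed topological type, and applies Otal's theorem on short geodesics \cite{Otal}. None of these steps is needed here. Besides the volume bound and hyperbolic Dehn surgery, which both proofs use, we rely on normal form for surfaces, standard facts about annuli, Thurston's hyperbolization of manifolds with boundary, and the $2\pi$ theorem.

For a manifold with one boundary torus, Ni--Wang \cite{NW} recently showed by another route that the core is level in all but finitely many fibered fillings. They use the Thurston norm and Ni's classification of the knots in a product that have product surgeries \cite{Ni}. In that setting there is a single core, and it has zero algebraic intersection with the fiber for all slopes but one.

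\subsection{Outline}

Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:top} contains two preliminaries that do not involve a fibration, and Section~\ref{sec:fibered} proves the theorems.

\subsubsection*{Proof of Theorem \ref{th:structure} (outline)}
We keep the opening move of \cite{LMST}. Make $S$ meet the filling solid tori minimally, and cut $M$ along $S$ to get a product $P$. A bounded number of annuli divide $P$ into an $I$-bundle, which contains the arcs of $\C$ as fibers, and a part of bounded complexity. Two observations finish the proof.

First, there is no need to prevent these annuli from being badly placed. Every annulus that is not vertical in $P$ cuts off a region that misses the arcs of $\C$ (Lemma~\ref{lem:annuli}). It follows at once that the components of the $I$-bundle lying outside these regions extend to subproducts of $P$. The other components have bounded topology, and we add them to the bounded part.

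Second, the bounded part is needed only up to homeomorphism, so we may give it a new hyperbolic metric. If one of its tori is joined to the top boundary by an annulus, then the corresponding core is level and we peel it off. If none is, the $2\pi$ theorem shows that no long filling is a product (Proposition~\ref{prop:level}).

Several ingredients have precedents. The decomposition goes back to Kneser and Haken, and its $I$-bundle is the parallelity bundle of Lackenby \cite{Lac}. Absorbing the regions cut off by inessential annuli is a device used in \cite{Lac} and by Boileau--Rubinstein--Wang \cite{BRW}. The division into cases according to the existence of an annulus follows Culler--Gordon--Luecke--Shalen \cite{CGLS} and Wu \cite{Wu}. The use of convex cores to control a subgroup under filling comes from work on surface groups that survive surgery \cite{Bart,CL}.

\section{Background}\label{sec:background}

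Throughout, manifolds are orientable, mapping classes preserve orientation, fibers are connected, and $I=[0,1]$. We replace punctures by boundary components, and call a compact $3$-manifold hyperbolic if its interior has a complete hyperbolic metric. A loop is \emph{essential} if it is not null-homotopic, and a surface is \emph{incompressible} if it is $\pi_1$-injective.

\subsection{Dehn filling}

Let $T_1,\dots,T_k$ be torus components of the boundary of a compact $3$-manifold $N$. Let $\beta=(\beta_1,\dots,\beta_k)$, where $\beta_i$ is a slope on $T_i$ or the symbol $\infty$, which means that $T_i$ is not filled. We write $N_\beta$ for the filled manifold, and $M_\beta$ when $N=\cM$. A statement holds for \emph{all sufficiently long} $\beta$ if it holds whenever each $\beta_i$ avoids some finite set of slopes. The symbol $\infty$ is never excluded.

\begin{theorem}[Thurston \cite{Th}; see {\cite[Chapter E]{BP}}]\label{th:surgery}
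Let $\cM$ be hyperbolic of finite volume and let $\Gamma$ be a finite set of essential loops in $\cM$. For all sufficiently long $\beta$, the manifold $M_\beta$ is hyperbolic of finite volume, and the cores and the loops of $\Gamma$ are essential in it.
\end{theorem}

The last assertion holds because the cores are geodesics and the holonomy representations of the fillings converge to that of $\cM$.

\begin{theorem}[Gromov--Thurston; see \cite{BH}]\label{th:2pi}
Let $N$ be hyperbolic with cusps at $T_1,\dots,T_k$, and let $K$ be a compact subset of its interior. For all sufficiently long $\beta$, the interior of $N_\beta$ has a complete negatively curved metric that agrees with the hyperbolic metric near $K$ and in which the cores are closed geodesics disjoint from $K$.
\end{theorem}

This is the $2\pi$ theorem, applied to disjoint cusp neighborhoods that miss $K$. The metric is changed only inside these neighborhoods, so $N$ may have infinite volume.

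\subsection{Volume}

The mapping torus of a pseudo-Anosov map is hyperbolic, by Thurston's theorem. Its volume is bounded as follows.

\begin{theorem}[Brock--Bromberg \cite{BB}, Kojima--McShane \cite{KM}]\label{th:vol}
Every pseudo-Anosov map $\phi\colon S\to S$ satisfies $\vol(M_\phi)\le\frac32\sqrt{2\pi|\chi(S)|}\,\wpl{\phi}$.
\end{theorem}

\begin{theorem}[J\o rgensen--Thurston \cite{Th}; see {\cite[Chapter E]{BP}}]\label{th:JT}
Every sequence of hyperbolic $3$-manifolds of bounded volume has a subsequence of the form $M_{\beta(n)}$, where $\cM$ is a fixed hyperbolic manifold of finite volume and each slope on $\partial\cM$ occurs in only finitely many of the $\beta(n)$.
\end{theorem}

\subsection{Hyperbolization}

Call a compact connected $3$-manifold \emph{admissible} if it is irreducible and has a $\pi_1$-injective embedding in a hyperbolic $3$-manifold. Cutting an admissible manifold along an incompressible surface gives admissible pieces. An admissible manifold lifts to a compact core of a hyperbolic manifold, so it is atoroidal, and Thurston's hyperbolization theorem applies to it.

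\begin{theorem}[Thurston; see \cite{Mor}]\label{th:hyp}
Let $N$ be admissible, with nonempty boundary and nonabelian fundamental group. Its interior has a geometrically finite hyperbolic metric whose cusps correspond exactly to the torus components of $\partial N$. If some component of $\partial N$ is not a torus, then every finitely generated subgroup of $\pi_1N$ is geometrically finite, and hence is convex cocompact if it has no parabolic elements.
\end{theorem}

The assertion about subgroups is \cite[Proposition 7.1]{Mor}.

\subsection{Annuli}

Let $S$ be a compact connected surface with $\chi(S)<0$. We call a properly embedded annulus in $S\times I$ \emph{vertical} if it is incompressible and joins $S\times\{0\}$ to $S\times\{1\}$.

\begin{theorem}[Waldhausen {\cite[\S3]{Wal}}]\label{th:wald}
An incompressible annulus in $S\times I$ with its boundary in $S\times\{i\}$, $i\in\{0,1\}$, is parallel to an annulus in $S\times\{i\}$. A disjoint union of vertical annuli is isotopic to $c\times I$ for some multicurve $c$.
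\end{theorem}

We also need the annulus theorem, in the following form.

\begin{theorem}[Jaco--Shalen \cite{JS}, Johannson \cite{Joh}]\label{th:annulus}
Let $N$ be compact and irreducible, let $T$ be an incompressible torus component of $\partial N$, and let $R\subset\partial N\ssm T$ be a compact incompressible subsurface. If an essential loop in $R$ is freely homotopic in $N$ into $T$, then some properly embedded incompressible annulus joins $R$ to $T$.
\end{theorem}

\section{Topological preliminaries}\label{sec:top}

\subsection{Parallelity bundles}

Fix $\cM$ as in Theorem~\ref{th:structure}. Let $F\subset\cM$ be a connected, properly embedded, incompressible and boundary incompressible surface with $\chi(F)<0$. Cutting $\cM$ along $F$ gives a manifold $Y$ with two copies $F_0,F_1$ of $F$ in its boundary. Borrowing a term from \cite{LMST}, we call the components of $\partial\cM$ that miss $F$ \emph{floating tori}. The other components are cut into annuli, which we call the \emph{peripheral annuli} of $Y$.

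\begin{lemma}\label{lem:kneser}
After an isotopy of $F$, there is a collection $\A$ of disjoint properly embedded annuli in $Y$, disjoint from $\partial\cM$, that divides $Y$ into two possibly disconnected submanifolds $B$ and $X$ with the following properties.
\begin{enumerate}
\item $B$ is an $I$-bundle over a compact surface. Its horizontal boundary is $B\cap(F_0\cup F_1)$, and its vertical boundary consists of $\A$ and the peripheral annuli.
\item $X$ contains the floating tori. Up to homeomorphisms that are the identity on these tori, $(X,\A)$ belongs to a finite list independent of $F$.
\item The core curves of $\A$ belong to a finite set of free homotopy classes in $\cM$ independent of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a triangulation of $\cM$, with $n$ tetrahedra. Isotope $\partial F$ to meet the edges minimally, and then put $F$ in normal form. Normalization does not increase the number of intersections with any edge \cite[\S3.3]{Mat}, so $\partial F$ remains minimal.

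The surface $F$ cuts the simplices into cells. Call a cell \emph{parallel} if it lies between two consecutive points of $F$ on an edge, two adjacent normal arcs of the same type in a face, or two adjacent normal disks of the same type in a tetrahedron. The parallel cells are fibered by intervals, compatibly with one another, and they miss the floating tori. A parallel $1$-cell in a peripheral annulus joins its two boundary circles, since otherwise it would cut off a bigon across which we could push $\partial F$ to reduce its intersections with the edges. The fibering therefore extends over the peripheral annuli. Let $B$ be a regular neighborhood in $Y$ of the union of the parallel cells and the peripheral annuli, let $X$ be the closure of $Y\ssm B$, and let $\A=B\cap X$. This gives (1).

Each tetrahedron contains at most five types of normal disk, and so at most six $3$-cells that are not parallel. These cells are polyhedra of finitely many combinatorial types. We obtain $X$ by truncating them along the faces and edges that lie in $B$ and gluing them along faces. Thus $X$ is assembled from at most $6n$ polyhedra of bounded complexity. The annuli $\A$ are unions of truncation faces, and the floating tori retain their original triangulations. This gives (2). Each annulus of $\A$ has a core curve made of a bounded number of arcs, each contained in one tetrahedron. Such a curve is homotopic to an edge loop of bounded length, which gives (3).
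\end{proof}

\subsection{Level curves}

\begin{proposition}\label{prop:level}
Let $N$ be admissible, let $T_1,\dots,T_k$ be incompressible torus components of $\partial N$, and let $R$ be a compact connected subsurface of the rest of $\partial N$. Assume that $R$ is an annulus or that $\chi(R)<0$. The following holds for all sufficiently long $\beta$ that fill every $T_i$. If there is a homeomorphism
\[
(N_\beta,R)\cong(R\times I,R\times\{1\}),
\]
then there is one that takes each core into a surface $R\times\{t\}$.
\end{proposition}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Write $C_i$ for the core of the $i$th solid torus. We may assume that at least one filling is a product as in the statement. Then $R$ is incompressible in $N$, and $\partial N\ssm\bigcup T_i$ is homeomorphic to $\partial(R\times I)$.

\smallskip
\emph{Case 1: some essential loop in $R$ is freely homotopic in $N$ into some $T_i$.}
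Say $i=1$. By Theorem~\ref{th:annulus}, an embedded incompressible annulus $A$ joins a curve $c\subset R$ to a curve $\lambda\subset T_1$. Remove a regular neighborhood of $A\cup T_1$ from $N$, and call the result $N'$. Let $A'$ be the frontier annulus of this neighborhood, and put $R'=(R\cap N')\cup A'$, a surface homeomorphic to $R$. The manifold $N'$ is homeomorphic to $N$ cut along $A$, so it is admissible. The pair $(N',R')$ does not depend on $\beta$, and the inductive hypothesis applies to it and the tori $T_2,\dots,T_k$.

Suppose that $(N_\beta,R)$ is a product, and let $d$ be the geometric intersection number of $\lambda$ and $\beta_1$. In $N_\beta$ the curve $c$ is homotopic to $C_1^{\pm d}$. An essential simple curve in $R$ is neither trivial nor a proper power in $\pi_1R=\pi_1N_\beta$, so $d=1$.

Put $\beta'=(\beta_2,\dots,\beta_k)$. Then $N_\beta=N'_{\beta'}\cup U$, where $U$ is a solid torus with core $C_1$ whose boundary is the union of the annuli $A'$ and $U\cap R$. These annuli are longitudinal because $d=1$. So $U$ is a product region between them, in which $C_1$ is level. We may therefore identify $N_\beta$ with $N'_{\beta'}$ together with a collar $R'\times[1,2]$ attached along $R'$, so that $R=R'\times\{2\}$, the core $C_1$ lies in $R'\times\{\frac32\}$, and the other cores are unchanged. In particular $(N'_{\beta'},R')$ is a product. If $\beta'$ is sufficiently long, it has a product structure in which $C_2,\dots,C_k$ are level. Adding the collar gives the required product structure on $N_\beta$.

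\smallskip
\emph{Case 2: there is no such loop.}
We show that no sufficiently long filling is a product. The group $\pi_1N$ is not abelian, since otherwise $\pi_1T_1$ would have finite index in it and we would be in Case~1. Give $N$ the metric of Theorem~\ref{th:hyp}. If $R$ is an annulus, then $\partial N$ consists of tori and $N$ has finite volume. By Theorem~\ref{th:surgery} its long fillings are not solid tori, as required.

If $\chi(R)<0$, then the $T_i$ are the only cusps. Hence $\pi_1R$ has no parabolic elements and is convex cocompact. Let $K\subset N$ be the image of its compact convex core. Every essential loop in $R$ is freely homotopic in $N$ to a closed geodesic in $K$. For sufficiently long $\beta$, give $N_\beta$ the metric of Theorem~\ref{th:2pi}. If $(N_\beta,R)$ were a product, the geodesic $C_1$ would be freely homotopic to an essential loop in $R$, and hence to a closed geodesic in $K$. But $C_1$ misses $K$, and disjoint closed geodesics in a complete negatively curved manifold are not freely homotopic.
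\end{proof}

\section{Fibered fillings}\label{sec:fibered}

\subsection{Cutting along a fiber}

Fix $\cM$ as in Theorem~\ref{th:structure}, and let $\Gamma$ be a set of loops representing the essential classes in Lemma~\ref{lem:kneser}(3). We consider only those $\beta$ for which Theorem~\ref{th:surgery} holds with this $\Gamma$. Suppose that $M=M_\beta$ fibers, and let $S$ be any fiber. Since $M$ is hyperbolic, it is irreducible and $\chi(S)<0$. We refer to the filling solid tori as \emph{tubes}.

Isotope $S$ to meet the tubes in meridian disks, as few as possible, and put $F=S\cap\cM$. A compressing disk for $F$ would share its boundary with a disk in $S$ containing a meridian disk. Exchanging these two disks would be an isotopy of $S$ that lowers the number of meridian disks. So $F$ is incompressible. It is also boundary incompressible, as is every connected incompressible surface of negative Euler characteristic in an irreducible manifold with toral boundary. Apply Lemma~\ref{lem:kneser} to $F$, extending the isotopy over the tubes.

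Cut $M$ along $S$ to get $P\cong S\times I$, with bottom $S_0\supset F_0$ and top $S_1\supset F_1$. The tubes that miss $S$ are bounded by the floating tori, and we call them \emph{floating tubes}. The other tubes are cut into cylinders $D^2\times I$, each attached to $Y$ along a peripheral annulus. Let $\B$ be the union of $B$ and these cylinders. The $I$-bundle structure of $B$ extends over $\B$ so that the arcs of $\C$ in the cylinders are fibers. The frontier of $\B$ in $P$ is $\A$, and $\B$ contains $\partial S\times I$.

\subsection{Annuli that are not vertical}

\begin{lemma}\label{lem:annuli}
If $A\in\A$ is not vertical in $P$, then $A$ is the frontier of a compact connected submanifold $W_A\subset P$ such that $W_A\cap\partial P$ is an annulus or a pair of disks, bounded by $\partial A$ and contained in $F_0\cup F_1$. If $A$ joins $S_0$ to $S_1$, then $W_A$ is a ball that meets each $S_i$ in a disk.
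\end{lemma}

\begin{proof}
Suppose first that $A$ is incompressible in $P$. As it is not vertical, its boundary lies in a single $S_i$. By Theorem~\ref{th:wald}, it is parallel through a region $W_A$ to an annulus $A'\subset S_i$. Replacing $A'$ by $A$ is an isotopy of $S$ in $M$, and $A$ misses the tubes. By minimality $A'$ contains no meridian disk, so $A'\subset F_i$.

Otherwise the core of $A$ is null-homotopic in $M$. By our choice of $\beta$, it is null-homotopic in $\cM$. Since $F$ is incompressible, both components of $\partial A$ bound disks in $F_0\cup F_1$. Let $A'$ be the union of these disks if they are disjoint, and the annulus between their boundaries if they are nested. Then $A\cup A'$ is a sphere or a torus. It is null-homologous in $P$ because $\chi(S)<0$, so it is the boundary of a compact connected submanifold $W_A$. If $A$ joins $S_0$ to $S_1$, then the disks are disjoint, and $W_A$ is a ball because $P$ is irreducible.
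\end{proof}

\subsection{Product regions}

Call a component of $\B$ \emph{small} if it lies in some $W_A$, and \emph{large} otherwise. Since $W_A$ meets $\partial P$ only in $F_0\cup F_1$, every component that contains a cylinder or meets $\partial S\times I$ is large.

Let $J$ be a large component. If $A$ is a non-vertical annulus in the frontier of $J$, then $W_A$ lies on the side of $A$ away from $J$. Let $\hat J$ be the union of $J$ and all these regions $W_A$. Each of them is a component of the closure of $P\ssm J$ and contains no large component, so the sets $\hat J$ for distinct $J$ are disjoint. The frontier of $\hat J$ consists of vertical annuli.

\begin{lemma}\label{lem:large}
The $I$-bundle structure of $J$ extends to a product structure $\hat J=E\times I$ with $E\times\{i\}\subset S_i$ for $i=0,1$. No floating tube meets $\hat J$.
\end{lemma}

\begin{proof}
Suppose that $J$ misses $S_1$. Then every annulus $A$ in its frontier has both ends on $S_0$, so $A$ is not vertical and $W_A$ misses $S_1$. Thus $\hat J$ has empty frontier and misses $S_1$, which is impossible because $P$ is connected. The same argument applies to $S_0$.

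So the connected $I$-bundle $J$ meets both $S_0$ and $S_1$. It is therefore a product whose fibers run from $S_0$ to $S_1$. By Lemma~\ref{lem:annuli}, each region $W_A$ added to $J$ is a ball $D^2\times I$ attached along $\partial D^2\times I$, and the product structure extends over it. A floating tube misses $\B$, and it cannot lie in a ball because its core is essential in $M$.
\end{proof}

Let $Z$ be a component of the closure of $P\ssm\bigcup\hat J$, where $J$ ranges over the large components, and put $R=Z\cap S_1$. The frontier of $Z$ consists of vertical annuli. By Theorem~\ref{th:wald},
\[
(Z,R)\cong(R\times I,R\times\{1\}),
\]
and $R$ is an annulus or has $\chi(R)<0$. The only parts of tubes in $Z$ are whole floating tubes. Remove their interiors and call the result $N$, so that $Z$ is a Dehn filling of $N$ along some of the slopes of $\beta$.

\begin{lemma}\label{lem:finite}
The manifold $N$ is admissible. Up to homeomorphisms that are the identity on its floating tori, $(N,R)$ belongs to a finite list independent of $\beta$ and $S$.
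\end{lemma}

\begin{proof}
We obtain $N$ from $\cM$ by cutting along the incompressible surface $F$, cutting along incompressible annuli, and taking a component. So $N$ is admissible.

Moreover, $N$ is a union of components of $X$ and small components of $\B$, glued along annuli of $\A$. By Lemma~\ref{lem:kneser}(2), there are finitely many possibilities for $(X,\A)$. In particular the number $|\A|$ of annuli is bounded, and so is the number of small components. The horizontal boundary of a small component lies in an annulus or a pair of disks, so it is planar, and it has at most $2|\A|$ boundary circles. Hence the small components belong to finitely many types of $I$-bundle. Two annuli can be glued in only four ways up to isotopy, so there are finitely many possibilities for $N$ together with its floating tori and its frontier annuli. The surface $R$ is one of the two components of the rest of $\partial N$.
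\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Apply Proposition~\ref{prop:level} to each of the finitely many pairs $(N,R)$ that occur in Lemma~\ref{lem:finite}, with its floating tori as the $T_i$. These tori are incompressible because they are components of $\partial\cM$. In total this excludes finitely many further slopes on $\partial\cM$. For every remaining $\beta$ and every fiber $S$, each piece $Z$ has a product structure $R\times I$, with top $Z\cap S_1$, in which the cores of its floating tubes are level.

By uniqueness of collars, an isotopy supported near $\partial Z$ makes $\partial R\times I$ the frontier of $Z$, and so makes $R\times\{0\}$ equal to $Z\cap S_0$. Any two product structures on an annulus are isotopic. After a further isotopy near its frontier, the product structure on $Z$ therefore matches those given by Lemma~\ref{lem:large} on the adjacent pieces $\hat J$.

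Together these give a product structure $P\cong S\times I$ in which $\C$ consists of arcs $\{x\}\times I$ and level curves. Regluing $S_1$ to $S_0$ gives a fibration of $M$ with fiber $S$. The cores of the floating tubes lie in fibers, and the other cores are transverse to the fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cM^1,\cM^2,\dots$ be the countably many compact $3$-manifolds that are hyperbolic of finite volume, including the closed ones. Let $\M_j$ be the set of fillings of $\cM^j$ that are sufficiently long for Theorem~\ref{th:structure}. It includes $\cM^j$ itself.

We claim that for some $m$ the union $\M_1\cup\dots\cup\M_m$ contains every hyperbolic manifold of volume at most $\frac32\sqrt{2\pi}\,L$. If not, choose for each $n$ such a manifold outside $\M_1\cup\dots\cup\M_n$. By Theorem~\ref{th:JT}, infinitely many terms of this sequence lie in a single $\M_j$, a contradiction.

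Now let $\phi\colon S\to S$ belong to $\Phi_{wp}(L)$. By Theorem~\ref{th:vol}, $M_\phi$ lies in $\M_j$ for some $j\le m$. By Theorem~\ref{th:structure}, the cores of this filling form a link $\C_\phi$ that is monotonic with respect to $S$. Its exterior is $\cM^j$, which is one of $\cM^1,\dots,\cM^m$.
\end{proof}

\end{document}
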